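# On the homotopy section conjecture over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sections of the étale homotopy types of subvarieties of products of hyperbolic curves, over function fields whose constant field is finitely generated or $p$-adic. We prove that every non-degenerate homotopy section of such a surface determines a rational point. It follows that the anabelian theorem of Schmidt and Stix extends from isomorphisms to morphisms when the target is a closed surface in such a product. We show that this fails for threefolds. In dimension $d$, homotopy sections detect the points of transcendence degree at least $d-1$, and this bound is optimal.

§0. Introduction

§1. Profinite groups acting on towers of compact spaces

§2. Fixed points on universal covers of curves over $p$-adic fields

§3. Subvarieties of products of curves over function fields

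§4. Proofs of Theorems A and B

## §0. Introduction

Let $K$ be a field of characteristic $0$, with absolute Galois group $G_K$, and let $Z$ be a $K$-variety. The profinite étale homotopy type $Z_{\mathrm{et}}$ of $Z$ comes with a map
$$\mathrm{pr}:Z_{\mathrm{et}}\to BG_K .$$
By a *homotopy section* of $Z$ we mean a section of this map up to homotopy. A rational point of $Z$ gives a homotopy section, and a homotopy section gives a splitting of $\pi_1(Z)\to G_K$.

If $Z$ is a proper hyperbolic curve, homotopy sections and splittings amount to the same thing. Grothendieck's section conjecture predicts that they all come from rational points when $K$ is finitely generated over $\mathbb Q$ (cf. [Grothendieck]). In higher dimension the fundamental group is too coarse. A smooth ample surface in a product of three curves has the same fundamental group as the product, so every point of the product gives a splitting. One therefore asks whether homotopy sections single out the points of $Z$ (cf. [Pál], [Harpaz-Schlank]). We answer this question over function fields, the setting of [Saïdi].

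Throughout, $k$ is a *subfield of a finite extension of $\mathbb Q_p$*. Every finitely generated field of characteristic $0$ is such a field. We fix hyperbolic curves $X_1,\dots,X_n$ over $k$, not necessarily proper, and put
$$P=X_1\times_k\cdots\times_kX_n .$$
From now on $K$ is the function field of a geometrically integral $k$-variety.

**Definition 0.1.** Let $Z\subseteq P_K$ be a closed subvariety and $\sigma$ a homotopy section of $Z$.

**(i)** We say that $\sigma$ *lies over* $g\in P(K)$ if $\sigma$ and $g$ induce the same splitting of $\pi_1(P_K)\to G_K$, up to conjugation by the geometric fundamental group.

**(ii)** We say that $\sigma$ is *non-degenerate* if each of the induced homomorphisms $G_K\to\pi_1(X_i)$ is open.

Our main results are the following.

**Theorem A.** *Let $Z\subseteq P_K$ be a closed subvariety of dimension at most $2$. Then every non-degenerate homotopy section of $Z$ lies over a unique point of $Z(K)$.*

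**Theorem B.** *Let $Z\subseteq P$ be a closed $k$-subvariety of dimension $d$.*

*(i) Let $g\in P(K)$ satisfy $\operatorname{trdeg}(k(g)/k)\ge d-1$. Then $g\in Z(K)$ if and only if some homotopy section of $Z_K$ lies over $g$.*

*(ii) Suppose that $k$ is a $p$-adic field or a totally imaginary number field, that the $X_i$ are proper, and that $Z$ is a complete intersection with $d\ge2$. If $\operatorname{trdeg}(K/k)\le d-2$, then over every point of $P(K)$ there lies a homotopy section of $Z_K$.*

Thus the bound in (i) is optimal for every $d\geq 2$. The two theorems have the following consequences.

**Corollary A.** *Suppose that the $X_i$ are proper and that $Z\subseteq P_K$ is a complete intersection surface. A splitting of $\pi_1(Z)\to G_K$ whose image in each $\pi_1(X_i)$ is open comes from a point of $Z(K)$ if and only if it comes from a homotopy section.*

**Corollary B.** *Let $Z\subseteq P$ be a closed $k$-subvariety of dimension at most $2$, and $W$ a smooth, geometrically connected $k$-variety. Let $\gamma:W_{\mathrm{et}}\to Z_{\mathrm{et}}$ be a map over $BG_k$ such that each $\pi_1(W)\to\pi_1(X_i)$ is open. Then there is a unique $k$-morphism $W\to Z$ inducing the same homomorphism $\pi_1(W)\to\pi_1(P)$ as $\gamma$, up to geometric conjugation. The same statement for $Z$ of dimension $3$ is false.*

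Every surface is dominated by a surface in a product of hyperbolic curves. A classical example to which Corollary B applies is Hirzebruch's compact ball quotient, which embeds in a product of Fermat quintics (cf. [Bauer-Catanese]).

We now recall earlier work. For curves, open homomorphisms are geometric by [Mochizuki]. The passage from number fields to function fields is studied in [Saïdi] and [Bresciani], and a proof of the section conjecture over $p$-adic fields is given in the preprint [OpenAI]. In higher dimension, iterated fibrations in curves are treated in [Hoshi] and [Carlson].

The result closest to ours is Theorem 1.2 of [Schmidt-Stix]. It states that, over a finitely generated field, an *isomorphism* between the étale homotopy types of two smooth subvarieties of products of hyperbolic curves determines an isomorphism of varieties. Corollary B is its Hom-form in dimension $2$. Here the source is arbitrary and may be a curve, in which case the morphism to be constructed is not dominant.

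Our results have two limitations. They do not settle the section conjecture over number fields, since constant sections are degenerate. Also, as in [Schmidt-Stix], we attach a point to a homotopy section without claiming that the homotopy section is the one defined by that point. The two are compared only in $\pi_1(P)$.

The proofs rest on the following statement about curves.

**Theorem C.** *Let $X$ be a proper hyperbolic curve over a finite extension of $\mathbb Q_p$. Let $T$ be the inverse limit of the Berkovich spaces of the finite layers of its universal cover. A closed subgroup of $\pi_1(X)$ which fixes two distinct points of $T$ is a pro-$p$ group.*

This is an étale analogue of F. K. Schmidt's theorem on fields with two henselian valuations. Related statements for images of sections and for inertia groups appear in [Pop-Stix], [Hoshi-Mochizuki] and [Mochizuki-Tsujimura]. We need in addition the case of the pro-$\ell$ part of a single Frobenius element.

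The idea behind Theorem A is a count of dimensions. Suppose that $K$ has transcendence degree $1$ and that $\sigma$ lies over a point $g\notin Z$. A suitable decomposition group in $G_K$ contains a pro-$\ell$ group $A$ of cohomological dimension $3$. By Theorem C, the group $A$ acts *freely* on a compact space of dimension at most $2$, which receives a map from a pro-étale cover of $Z$. The top cohomology class of $A$ must then die on a cover of $Z$ to which $\sigma$ lifts, and this is impossible. The use of cohomology to locate fixed valuations is due to [Pop-Stix], and the topological tool is the localisation method of Smith and Borel.

In §1 we set up the equivariant cohomology. In §2 we prove Theorem C. In §3 we carry out the count of dimensions. In §4 we deduce Theorems A and B and their corollaries.

**Notations.**

- A *$p$-adic field* is a finite extension of $\mathbb Q_p$.
- A *complete intersection* in a smooth projective variety is a subvariety obtained by repeatedly passing to a smooth ample divisor.
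- For a variety $Y$ over a complete valued field, $|Y|$ is the topological space underlying its Berkovich analytification.
- Compact spaces are Hausdorff, and their *dimension* is the covering dimension.
- The letter $\ell$ denotes a prime. Cohomology has coefficients in $\mathbb F_\ell$ unless stated otherwise.
- For a profinite set $E$, we write $C(E)$ for the group of locally constant functions $E\to\mathbb F_\ell$.

## §1. Profinite groups acting on towers of compact spaces

We use the following standard facts (cf. [Godement], [Engelking]). On a compact space, sheaf cohomology commutes with filtered colimits and vanishes above the dimension. A compact space has dimension at most $d$ if it is an inverse limit, or a countable union, of compact spaces of dimension at most $d$.

**Definition 1.1.** Let $A$ be a profinite group and $S$ a compact space. An *$A$-tower* over $S$ is an inverse sequence of compact spaces $S_\nu\to S$ with finite fibres, together with compatible actions of $A$ over $S$, each factoring through a finite quotient. We write $T=\varprojlim S_\nu$, and $T_x$ for the fibre of $T$ over $x\in S$. We put
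$$H^j_A(T)=\varinjlim H^j_{A/A'}(S_\nu).$$
The limit is over all $\nu$ and all open normal subgroups $A'$ acting trivially on $S_\nu$. Its terms are equivariant cohomology groups (cf. [Grothendieck1], Chapter V).

**Lemma 1.2.** *For an $A$-tower over $S$ the following hold.*

*(i) There is a spectral sequence $H^a(A,H^b(T))\Rightarrow H^{a+b}_A(T)$.*

*(ii) There is a spectral sequence $H^a(S,\mathcal H^b)\Rightarrow H^{a+b}_A(T)$, where $\mathcal H^b$ is a sheaf with stalks $\mathcal H^b_x=H^b(A,C(T_x))$.*

*(iii) The restriction map $\mathcal H^b_x\to\prod_{z\in T_x}H^b(A_z)$ is injective, where $A_z$ is the stabiliser of $z$.*

*Proof.* The direct image along $q_\nu:S_\nu\to S$ is exact. Hence $H^*_{A/A'}(S_\nu)$ is the equivariant cohomology of $q_{\nu*}\mathbb F_\ell$ on $S$, where the group acts trivially on $S$. We obtain (i) and (ii) by passing to the limit in its two standard spectral sequences.

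For (iii), Shapiro's lemma gives
$$H^b(A_z)=H^b(A,C(Az))=\varinjlim H^b(A,C(E)),$$
where $E$ runs over the $A$-stable open and closed neighbourhoods of $Az$ in $T_x$. A class in the kernel therefore vanishes on the members of a finite partition of $T_x$ into $A$-stable open and closed sets. So it is zero. ∎

**Lemma 1.3.** *Suppose that $A$ is a nontrivial procyclic pro-$\ell$ group, that $\dim S\le1$, and that $T$ is connected with $H^1(T)=0$. Then the image in $S$ of the fixed set $T^A$ is connected or empty.*

*Proof.* By Lemma 1.2(i), the space $H^1_A(T)=H^1(A)$ is a line. Let $\chi$ be a generator. Since $H^2(S,\mathcal H^0)=0$, Lemma 1.2(ii) shows that $H^0(S,\mathcal H^1)$ is spanned by the image $\bar\chi$ of $\chi$.

The class $\chi$ vanishes on every proper closed subgroup of $A$. By Lemma 1.2(iii), the support of $\bar\chi$ is therefore the image of $T^A$. If this support were disconnected, $\bar\chi$ would be a sum of two nonzero sections with disjoint supports. These would be linearly independent, which is impossible. ∎

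## §2. Fixed points on universal covers of curves over $p$-adic fields

In this section $\ell\ne p$.

### 2.1. The line minus three points in characteristic $p$

Let $\mathbb F=\overline{\mathbb F}_p$. Let $M$ be the maximal pro-prime-to-$p$ Galois extension of $\mathbb F(t)$ unramified outside $\{0,1,\infty\}$. It is Galois over $\mathbb F_p(t)$.

**Lemma 2.1.1.** *Let $H\subseteq\operatorname{Gal}(M/\mathbb F_p(t))$ be a procyclic pro-$\ell$ subgroup. Suppose that $H$ fixes two places $a,b$ of $M$ with $t(a)=0$ and $t(b)\ne0$. Then $H$ fixes the $\ell$-th roots of $t$.*

*Proof.* Let $h$ be a generator of $H$, and put $\kappa=\mathbb F^H$. As $H$ is pro-$\ell$, we have $\mu_\ell\subset\kappa$. For an $H$-invariant element $y\in M^\times$ having an $\ell$-th root in $M$, put
$$\omega(y)=h(y^{1/\ell})/y^{1/\ell}\in\mu_\ell .$$
Evaluation at an $H$-fixed place $c$ commutes with $H$. So if $y$ is a unit at $c$, then
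$$y(c)\in\kappa^\times\quad\text{and}\quad\omega(y)=\omega(y(c)).\tag{2.1}$$
We must show that $\omega(t)=1$.

Suppose first that $\kappa=\mathbb F$, so that $\omega$ is trivial on constants. If $t(b)\ne\infty$, we apply (2.1) to $t$ at $b$. If $t(b)=\infty$, we apply it to $t-1$ at $a$ and to $t/(t-1)$ at $b$. In both cases $\omega(t)=1$.

We now show that $\kappa\ne\mathbb F$ is impossible. After replacing $t$ by $t/(t-1)$ if $t(b)=\infty$, we may assume that $t(b)\in\kappa^\times$. We have $\operatorname{Gal}(\mathbb F/\kappa)\cong\mathbb Z_\ell$. Hence there is a finite field $\mathbb F_q$, containing $\mu_\ell$ and $t(b)$, such that $\kappa$ is the union of the fields $\mathbb F_Q$ with $Q=q^j$ and $\ell\nmid j$. On each such $\mathbb F_Q^\times$, the kernel of $\omega$ is the subgroup of $\ell$-th powers.

Let $\ell^e$ be the exact power of $\ell$ dividing $q-1$. For $Q$ as above we have $Q-1=\ell^eN$ with $\ell\nmid N$. The pro-$\ell$ group $H$ permutes the $N$-th roots of $t$, so it fixes one of them, say $x$. Put $\beta=x(b)\in\kappa^\times$.

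Let $\zeta\in\mu_N\subset\mathbb F_Q$. The function $\zeta-x$ is $H$-invariant. Its zeros and poles lie above $1$ and $\infty$, so it has an $\ell$-th root in $M$. Applying (2.1) at $b$ and at $a$, we find for $\zeta\neq\beta$ that
$$\omega(\zeta-\beta)=\omega(\zeta-x)=\omega(\zeta)=1 .$$
Thus $\zeta-\beta$ is an $\ell$-th power in $\mathbb F_Q(\beta)$.

Let $\varphi$ be the minimal polynomial of $\beta$ over $\mathbb F_Q$. Taking norms, we see that $\varphi(w^{\ell^e})$ is an $\ell$-th power in $\mathbb F_Q$ for every $w\in\mathbb F_Q^\times$. Since $\beta^{Q-1}=t(b)^{\ell^e}\in\mathbb F_q^\times$, we have $\beta^{q-1}\in\mathbb F_Q$, and so $\deg\varphi\le q-1$. Since $\beta\ne0$, the polynomial $\varphi(w^{\ell^e})$ is squarefree.

The curve $y^\ell=\varphi(w^{\ell^e})$ is therefore geometrically irreducible, of degree bounded independently of $Q$. It has at least $\ell Q-O(1)$ points over $\mathbb F_Q$. For large $Q$ this contradicts Weil's bound. ∎

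### 2.2. Stable reduction of covers

In the rest of §2, $k$ is a $p$-adic field and $X$ is a proper hyperbolic curve over $k$. Put $\Pi=\pi_1(X)$ and $\Delta=\pi_1(X_{\bar k})$. Let $\tilde X$ be the universal cover and $\tilde F$ its function field. Put
$$T=\varprojlim|\tilde X/U|,$$
where $U$ runs over the open subgroups of $\Pi$. For an open subgroup $\Delta'\subseteq\Delta$, the cover $Y=\tilde X/\Delta'$ is a curve over $\bar k$. We write $|Y|$ for $|Y_{\mathbb C_p}|=T/\Delta'$.

We recall three known facts.

**(a)** *Structure of $|Y|$* (cf. [Baker-Payne-Rabinoff]). The stable model of $Y$ defines a finite graph in $|Y|$, called the *skeleton*. Its complement is a disjoint union of open discs, each with one boundary point. Its open edges are the skeleta of open annuli. The branches of $|Y|$ at a point $u$ of type 2 correspond to the places of the residue field $\kappa(u)$, which is a function field over $\mathbb F$. Closed connected subsets of $|Y|$ are arcwise connected.

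**(b)** *Covers of degree prime to $p$* (cf. [Mochizuki1], §1, especially Remark 1.1.3). Let $Y'\to Y$ run over the connected Galois étale covers of degree prime to $p$. These extend to admissible covers of the stable models. The skeleton of $Y'$ and its set of vertices are the inverse images of those of $Y$.

For a compatible system of vertices $u'$ above a vertex $u$, the field $\bigcup\kappa(u')$ is the maximal pro-prime-to-$p$ extension of $\kappa(u)$ unramified outside the branches of the skeleton at $u$. The ramification indices along a given edge are divisible by arbitrarily large powers of $\ell$.

**(c)** *Resolution of nonsingularities* (cf. [Mochizuki-Tsujimura], Theorem A and Proposition 2.4(iv)). Given a semistable model of $X$ over a finite extension of $k$, there is, after a further finite extension, a Galois étale cover of $X$ whose stable model maps to the given model.

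**Lemma 2.2.1.** *Let $\Theta\subset|X_{\bar k}|$ be a finite union of arcs with endpoints of type 2. For every sufficiently small open normal subgroup $\Delta'\subseteq\Delta$, the inverse image of $\Theta$ in $|Y|$ lies in the skeleton, and the points above the endpoints are vertices.*

*Proof.* Apply (c) to a model whose vertices include the endpoints. The conclusion of (c) persists for larger covers, because finite morphisms of curves of genus at least $2$ extend to their stable models (cf. [Liu-Lorenzini], Proposition 4.4). So above each endpoint there is a vertex. As the cover is Galois, all the points above the endpoints are vertices.

A point $y$ above one of the arcs lies on a lift of that arc (cf. [Bredon], II.6.2), and both ends of the lift are in the skeleton. If $y$ were in one of the discs of (a), the lift would pass twice through the boundary point of that disc. This is impossible for an arc. ∎

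**Lemma 2.2.2.** *If $z\in T$ lies above a point of type 3, then the value group of $\tilde F$ at $z$ is $\ell$-divisible.*

*Proof.* A point of type 3 lies on an arc with endpoints of type 2. By Lemma 2.2.1, for all small $\Delta'$ the image of $z$ in $|Y|$ lies on an open edge. The value group of $\bar k(Y)$ there is generated by $p^{\mathbb Q}$ and the absolute value of a coordinate on the annulus. By (b), this absolute value acquires an $\ell$-th root in a further cover. ∎

### 2.3. Proof of Theorem C

Suppose that the theorem is false. Then for some $\ell\ne p$ there is a nontrivial procyclic pro-$\ell$ group $H\subseteq\Pi$ fixing two points $z_1\ne z_2$ of $T$. We will contradict Lemma 2.1.1.

*Step 1. Choice of a function.* The field $\tilde F^H$ contains $\mu_\ell$. By Kummer theory there is an element $\tau\in\tilde F^\times$ which is not $H$-invariant, while $t=\tau^\ell$ is $H$-invariant.

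The points $z_1,z_2$ remain distinct in $T/H$. We replace $\Pi$ by a small open subgroup containing $H$, and change $X$ and $k$ accordingly. We may then assume that $t\in k(X)$ and that the images $x_1,x_2\in|X|$ of $z_1,z_2$ are distinct.

We are free to multiply $\tau$ by elements of $k(X)^\times$. The divisor of $t$ is divisible by $\ell$, so we can arrange that $|t(x_j)|\ne0,\infty$ for $j=1,2$. Rational functions separate the points of $|X|$, so there is $f\in k(X)$ with $|f(x_1)|<1<|f(x_2)|$. After multiplying $\tau$ by a large power of $f$, we have
$$|t(x_1)|<1<|t(x_2)| .$$

*Step 2. Choice of a cover.* Let $\eta$ be the Gauss point of the $t$-line. At a point above $\eta$ we write $\bar t$ for the reduction of $t$. By Lemma 2.2.1 there is an open subgroup $\Delta'\subseteq\Delta$, normal in $\Pi$, whose cover $Y$ has the following properties.

- The function $\tau$ belongs to $\bar k(Y)$.
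- Every point of $|Y|$ above $\eta$ is a vertex.
- At such a vertex, every branch on which $\bar t$ takes the value $0$, $1$ or $\infty$ belongs to the skeleton.

Let $\Delta''$ be the kernel of the map from $\Delta'$ to its maximal pro-prime-to-$p$ quotient, and put $T'=T/\Delta''$.

*Step 3. The fixed set of $H$ in $T'$ is connected.* The space $T'$ is the inverse limit of the connected spaces $|\tilde X/V|$, for open normal subgroups $V\supseteq\Delta''$. In particular it is connected.

A class in $H^1(|\tilde X/V|)$ defines a finite topological covering. By GAGA this is a finite étale cover, given by a homomorphism $V\to\mathbb F_\ell$. The group $\Delta''$ has no quotient of order $\ell$, so the class dies higher up in the tower. Hence $H^1(T')=0$.

Now apply Lemma 1.3 with $S=|\tilde X/U|$, for each open subgroup $U\supseteq H\Delta''$. It shows that the image of $(T')^H$ in each such $S$ is connected. The set $(T')^H$ is the inverse limit of these images, so it is connected.

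*Step 4. Two fixed branches.* Let $Y'\to Y$ be the cover attached to an open characteristic subgroup of $\Delta'$ containing $\Delta''$. By Step 3 and (a), the images of $z_1$ and $z_2$ in $|Y'|$ are joined by an arc $\gamma:[0,1]\to|Y'|$ which $H$ fixes pointwise. Put
$$\lambda=\sup\{\lambda':|t(\gamma(\lambda'))|<1\},\qquad u'=\gamma(\lambda).$$
Then $0<\lambda<1$, and $u'$ lies above $\eta$.

Let $a'$ and $b'$ be the incoming and outgoing branches of $\gamma$ at $u'$. There are only finitely many points above $\eta$. Hence, on each side of $\lambda$ and close to it, $t\circ\gamma$ stays in one residue class. It follows that $\bar t(a')=0$ and $\bar t(b')\ne0$.

The branch $a'$ belongs to the skeleton, by Step 2 and (b). Suppose that $b'$ does not. Then the rest of $\gamma$ lies in an open disc containing no point above $\eta$. Since $|t(\gamma(1))|>1$, this forces $\bar t(b')=\infty$, and so $b'$ belongs to the skeleton after all.

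*Step 5. Conclusion.* For each $Y'$, consider the triples $(u',a',b')$ fixed by $H$, where $u'$ is a vertex above $\eta$, and $a',b'$ are branches of the skeleton at $u'$ with $\bar t(a')=0\ne\bar t(b')$. By Step 4 these form an inverse system of nonempty finite sets. Choose a compatible family.

The group $H$ acts on the field $\bigcup\kappa(u')$, fixing $\bar t$ and two places. By Step 2 and (b), this field contains the extension $M$ of $\mathbb F(\bar t)$ considered in 2.1. The subfield $M$ is $H$-stable, being Galois over $\mathbb F_p(\bar t)$. By Lemma 2.1.1, $H$ fixes the reduction of $\tau$.

But a generator of $H$ multiplies $\tau$ by a primitive $\ell$-th root of unity, and this root remains nontrivial in $\mathbb F$. This contradiction proves Theorem C. ∎

**Remark 2.3.1.** Let $F$ be an algebraic extension of $\mathbb Q_p$ such that $G_F$ is not pro-$p$, for instance the fixed field of one Frobenius element. By Theorem C, distinct $F$-points of a proper hyperbolic curve over $F$ give non-conjugate splittings.

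## §3. Subvarieties of products of curves over function fields

We return to the notation of §0. We will use only the following cohomological consequence of the existence of a homotopy section.

**Definition 3.1.** Let $E/k$ be a field extension, $Z\subseteq P_E$ a closed subvariety, and $g\in P(E)$. We say that $Z$ is *$\ell$-incident* to $g$ if the map
$$H^*(G_{E'})\to H^*(Z\times_{P_E}Q)$$
is injective for every finite extension $E'/E$ and every finite étale cover $Q\to P_{E'}$ having an $E'$-point above $g$.

**Lemma 3.2.** *Let $Z\subseteq P_K$ be closed, and let $g\in P(K)$.*

*(i) If a homotopy section of $Z$ lies over $g$, then $Z$ is $\ell$-incident to $g$ for every $\ell$.*

*(ii) Let $L$ be the completion of $K$ at a nonarchimedean absolute value. If $Z$ is $\ell$-incident to $g$, then so is $Z_L$.*

*Proof.* (i) Take $K'$ and $Q$ as in the definition. Pulling back the finite covering $Z\times_{P_K}Q\to Z_{K'}$ along the homotopy section gives a finite $G_{K'}$-set. This set is isomorphic to the geometric fibre of $Q$ at $g$, so it has a fixed point. Hence the homotopy section lifts to one of $Z\times_{P_K}Q$ over $K'$. The lift gives a left inverse on cohomology.

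(ii) Let $L'/L$ be finite, and let $K^h$ be the algebraic closure of $K$ in $L'$. By Krasner's lemma, $G_{L'}\cong G_{K^h}$. In characteristic $0$, geometric fundamental groups and geometric étale cohomology are invariant under extension of algebraically closed fields. Hence base change from $K^h$ to $L'$ changes neither finite étale covers nor étale cohomology.

A cover $Q$ of $P_{L'}$ and its point above $g$ thus descend to $K^h$, and then to a finite subextension of $K^h/K$. We conclude by passing to the limit over these subextensions. ∎

The next lemma is a form of the dimension bound of [Bieri-Groves].

**Lemma 3.3.** *Suppose that $k$ is a $p$-adic field and that the $X_i$ are proper. Let $E/k$ be a complete valued extension and $Y\subseteq P_E$ a closed subvariety of dimension at most $d$. Let $\Sigma$ be the image of $|Y|$ in $\prod_i|X_i|$.*

*(i) We have $\dim\Sigma\le d$.*

*(ii) Suppose that $E=k$. For $i$ in a set $J$ of indices, let $\xi_i\in|X_i|$ and $t_i\in k(X_i)$. Assume that the $|t_i(\xi_i)|$ are positive real numbers which are multiplicatively independent modulo $p^{\mathbb Q}$. Then*
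$$\dim\{x\in\Sigma: x_i=\xi_i\ \text{for all } i\in J\}\le d-|J| .$$

*Proof.* The functions $\log|f|$, with $f\in k(X_i)^\times$, embed $\prod|X_i|$ in a product of copies of $[-\infty,\infty]$. A compact subset is therefore the inverse limit of its images under finite families $(\log|f_j|)_j$. It suffices to bound the dimension of these images.

Stratify $Y$ according to which $f_j$ are equal to $0$ or to $\infty$. On a given stratum the remaining $f_j$ are units, and we consider only these. Any $d+1$ of them satisfy a nonzero polynomial relation over $E$. At each point, two terms of this relation have the same absolute value. So the point satisfies one of finitely many nontrivial equations
$$\textstyle\sum_j n_j\log|f_j|=\log|e|,\qquad n_j\in\mathbb Z,\quad e\in E^\times,$$
involving only those $d+1$ functions.

The image of the stratum is thus contained in finitely many affine subspaces $\Lambda$ defined by such equations. No $\Lambda$ projects onto a coordinate space $\mathbb R^{d+1}$, so $\dim\Lambda\le d$. This proves (i).

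For (ii), we include the $t_i$ among the $f_j$. The constants $\log|e|$ now lie in $\mathbb Q\log p$. So the projection of $\Lambda$ to $\mathbb R^J$ is also defined by rational linear equations with constants in $\mathbb Q\log p$. If this projection contains $(\log|t_i(\xi_i)|)_{i\in J}$, the independence assumption forces it to be all of $\mathbb R^J$. The fibre of $\Lambda$ over that point then has dimension at most $d-|J|$. ∎

**Proposition 3.4.** *Let $Z\subseteq P_K$ be a closed subvariety which is $\ell$-incident to $g=(g_1,\dots,g_n)\in P(K)$, for some $\ell\ne p$. Assume one of the following.*

*(A) We have $\dim Z\le2$, and every $g_i$ is non-constant.*

*(B) The variety $Z$ is defined over $k$, and $\dim Z\le1+\operatorname{trdeg}(k(g)/k)$.*

*Then $g\in Z(K)$.*

*Proof.* Suppose that $g\notin Z(K)$. Put
$$d=\dim Z,\qquad m=\operatorname{trdeg}(K/k),\qquad r=\operatorname{trdeg}(k(g)/k).$$
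At any point we may replace $K$ by a finite extension, and $k$ by its algebraic closure in that extension.

*Step 1. Reduction to proper curves.* Choose finite étale covers $X_i'\to X_i$ whose smooth compactifications $\bar X_i'$ have genus at least $2$. We may assume that $g$ lifts to a point $g'\in\prod X'_i(K)$. The inverse image $Z'$ of $Z$ is $\ell$-incident to $g'$.

The closure of $Z'$ in $\prod\bar X'_{i,K}$ is also $\ell$-incident to $g'$, as one sees by restricting covers and cohomology classes to $Z'$. This closure does not contain $g'$. So we may assume that the $X_i$ are proper.

*Step 2. Choice of an absolute value.* Order the factors so that $g_1,\dots,g_r$ are algebraically independent. Choose a transcendence basis $t_1,\dots,t_m$ of $K/k$ such that, for $i\le r$, the element $t_i$ is the pullback under $g_i$ of a rational function on $X_i$.

Let $W$ be a projective model of $K$, and $\mathcal Z$ the closure of $Z$ in $W\times P$. Choose a closed point $c\in W$ such that $g$ is defined at $c$, the map $(t_1,\dots,t_m)$ is étale at $c$, and $(c,g(c))\notin\mathcal Z$. We may assume that $c$ is $k$-rational and that $t_j(c)=0$ for all $j$.

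Let $k_v$ be the closure of $k$ in a $p$-adic field containing it. We analytify $k$-varieties over $k_v$. The image of $|\mathcal Z|$ in $|W|\times\prod|X_i|$ is compact. It does not contain $(c,g_1(c),\dots,g_n(c))$, because the only point of $|W\times P|$ above this tuple of rational points is $(c,g(c))$. Hence it does not contain $(w,g_1(w),\dots,g_n(w))$ for $w$ near $c$.

Near $c$, the space $|W|$ is a polydisc with coordinates $t_1,\dots,t_m$. Choose small radii $\epsilon_1,\dots,\epsilon_m$ which are multiplicatively independent modulo $p^{\mathbb Q}$. Let $w$ be the point given by
$$\Big|\sum_\alpha a_\alpha t^\alpha\Big|=\max_\alpha|a_\alpha|\epsilon^\alpha .$$
Its completed residue field $L$ is a completion of $K$. The residue field of $L$ is finite, and the group
$$\Gamma=|L^\times|=|k_v^\times|\,\epsilon_1^{\mathbb Z}\cdots\epsilon_m^{\mathbb Z}$$
is free of rank $m+1$.

Put $\xi_i=g_i(w)\in|X_i|$, and let $\Sigma$ be the image of $|Z_L|$ in $\prod|X_i|$. By the choice of $w$,
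$$(\xi_1,\dots,\xi_n)\notin\Sigma.\tag{3.1}$$

Suppose that $g_i$ is non-constant. A local parameter of $X_i$ at $g_i(c)$ then pulls back to a nonzero power series in the $t_j$ without constant term. For small radii, its absolute value $\delta_i\in\Gamma$ does not lie in $p^{\mathbb Q}$. In particular $\xi_i$ is of type 3.

*Step 3. The group $A$.* Let $A$ be a Sylow pro-$\ell$ subgroup of $G_L$. Ramification theory gives an exact sequence
$$1\to\operatorname{Hom}(\Gamma,\mathbb Z_\ell(1))\to A\to\mathbb Z_\ell\to1,$$
whose first term is the inertia subgroup of $A$. This term is isomorphic to $\mathbb Z_\ell^{m+1}$, so the Hochschild–Serre spectral sequence gives
$$H^{m+2}(A)\ne0.\tag{3.2}$$

Let $\tilde P\to P_L$ be the universal cover. Choose a point $\tilde g\in\tilde P(\bar L)$ above $g$, and let $s:G_L\to\pi_1(P_L)$ be the associated splitting. Let $\rho_i:A\to\pi_1(X_{i,k_v})$ be the components of $s|_A$.

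Let $\tilde X_i$ and $T_i$ be the objects of 2.2 for the curve $X_{i,k_v}$. The point $\tilde g$ and the absolute value of $\bar L$ define a point $o_i\in T_i$ above $\xi_i$. This point is fixed by $\rho_i(A)$.

We now describe $\ker\rho_i$. An element $\gamma\in\ker\rho_i$ fixes the residue field $F_i\subset\bar L$ of the image of $\tilde g$ in $\tilde X_i$. Since $F_i\supseteq\bar k_v$, the element $\gamma$ lies in the inertia subgroup.

As an element of $\operatorname{Hom}(\Gamma,\mathbb Z_\ell(1))$, it is given by the character $|y|\mapsto\gamma(y)/y$ of $|\bar L^\times|$, with values taken in the residue field. This character is trivial on $|F_i^\times|$. The group $|F_i^\times|$ is $\ell$-divisible, by Lemma 2.2.2 if $g_i$ is non-constant and trivially otherwise. Hence $\gamma$ vanishes on $\Gamma\cap|F_i^\times|$. We obtain:

(3.3) *The elements of $\ker\rho_i$ lie in $\operatorname{Hom}(\Gamma,\mathbb Z_\ell(1))$ and vanish on $|p|$. They vanish on $\delta_i$ if $g_i$ is non-constant, and on $\epsilon_i$ if $i\le r$.*

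*Step 4. The count of dimensions.* For each $i$, let $X_{i,\nu}\to X_{i,k_v}$ be a cofinal sequence of Galois covers. Let $S_\nu$ be the inverse image of $\Sigma$ in $\prod_i|X_{i,\nu}|$. These spaces form an $A$-tower over $\Sigma$, with limit $T\subseteq\prod T_i$. We claim that
$$H_A^{m+2}(T)=0.\tag{3.4}$$

Let $x\in\Sigma$ and $z\in T_x$. If $x_i\ne\xi_i$, the pro-$\ell$ group $\rho_i(A_z)$ fixes the two distinct points $z_i$ and $o_i$. By Theorem C it is trivial. Thus
$$A_z\subseteq\ker\rho_i\quad\text{whenever }x_i\ne\xi_i.$$
By (3.1), this applies to at least one index $i$. We now examine the terms $H^a(\Sigma,\mathcal H^b)$ of Lemma 1.2(ii).

In case (A), statement (3.3) shows that $A_z$ embeds in $\mathbb Z_\ell^{m-1}$. By Lemma 1.2(iii), $\mathcal H^b=0$ for $b>m-1$. By Lemma 3.3(i), $\dim\Sigma\le2$. So every nonzero term has $a+b\le m+1$.

In case (B), let $j(x)$ be the number of indices $i\le r$ with $x_i=\xi_i$. By (3.3), $A_z$ embeds in $\mathbb Z_\ell^{\,m-r+j(x)}$. Hence $\mathcal H^b$ is supported on the closed set
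$$\{x\in\Sigma: j(x)\ge b+r-m\}.$$
Since $Z$ is defined over $k$, the set $\Sigma$ lies in the image of $|Z_{k_v}|$. By Lemma 3.3, the displayed set has dimension at most $d-(b+r-m)$. So every nonzero term has
$$a+b\le m+d-r\le m+1 .$$
This proves (3.4) in both cases.

*Step 5. Conclusion.* Choose $0\ne\theta\in H^{m+2}(A)$, using (3.2). By (3.4), there are an index $\nu$ and a finite quotient $\bar A$ of $A$ acting on $S_\nu$ with the following property. The class $\theta$ is inflated from a class $\bar\theta\in H^{m+2}(\bar A)$ whose image in $H^{m+2}_{\bar A}(S_\nu)$ is zero. This remains true when $\bar A$ is enlarged.

Choose an open normal subgroup $V=\Delta_0\cdot s(G_{L''})$ of $\pi_1(P_L)$ which acts trivially on all the $X_{i,\nu}$. Here $\Delta_0$ is an open characteristic subgroup of the geometric fundamental group, and $L''/L$ is a large finite Galois extension. Let $L'$ be the fixed field of $A$ in $L''$. We may assume that $\bar A=\operatorname{Gal}(L''/L')$.

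Put $U=\Delta_0\cdot s(G_{L'})$ and $Q=\tilde P/U$. Then $Q$ is a finite étale cover of $P_{L'}$ with an $L'$-point above $g$, and $Q_{L''}=\tilde P/V$.

Let $Y=Z_L\times_{P_L}Q$. The projections to the $X_{i,\nu}$ give an $\bar A$-equivariant continuous map $|Y_{L''}|\to S_\nu$. The natural map from $H^*(\bar A)$ to the étale cohomology of $Y^{\mathrm{an}}$ therefore factors as
$$H^*(\bar A)\to H^*_{\bar A}(S_\nu)\to H^*_{\bar A}(|Y_{L''}|)\to H^*_{\bar A}\big((Y^{\mathrm{an}}_{L''})_{\mathrm{et}}\big)=H^*(Y^{\mathrm{an}}_{\mathrm{et}}).$$
Since $Y$ is proper and $\ell\ne p$, the last group is the étale cohomology of the scheme $Y$ (cf. [Berkovich], §7). Thus $\bar\theta$ vanishes in $H^{m+2}(Y)$.

On the other hand, the image of $\bar\theta$ in $H^{m+2}(G_{L'})$ is nonzero, because it restricts to $\theta$ on $A$. So $Z_L$ is not $\ell$-incident to $g$. This contradicts Lemma 3.2(ii). ∎

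## §4. Proofs of Theorems A and B

We use two further known results.

**(d)** Let $X$ be a hyperbolic curve over $k$. Let $W$ be a smooth, geometrically connected $k$-variety, or the spectrum of its function field. Then the dominant $k$-morphisms $W\to X$ correspond bijectively to the open homomorphisms $\pi_1(W)\to\pi_1(X)$ over $G_k$, up to geometric conjugation (cf. [Mochizuki], Theorem A and Theorem 16.5).

**(e)** For a $k$-variety $Z$, the homotopy fibre of $Z_{\mathrm{et}}\to BG_k$ is $(Z_{\bar k})_{\mathrm{et}}$ (cf. [Haine-Holzschuh-Wolf]). In characteristic $0$ it follows that $(Z_K)_{\mathrm{et}}$ is the homotopy pullback of $Z_{\mathrm{et}}$ along $BG_K\to BG_k$. So a map $BG_K\to Z_{\mathrm{et}}$ over $BG_k$ gives a homotopy section of $Z_K$.

### 4.1. Proof of Theorem A

Let $\sigma$ be a non-degenerate homotopy section of $Z$. By (d), each homomorphism $G_K\to\pi_1(X_i)$ comes from a unique point $g_i\in X_i(K)$, and this point is non-constant. The group $\pi_1(P_K)$ is the fibre product of the $\pi_1(X_{i,K})$ over $G_K$. Hence $\sigma$ lies over $g=(g_1,\dots,g_n)$, and over no other point.

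By Lemma 3.2(i), $Z$ is $\ell$-incident to $g$. By case (A) of Proposition 3.4, $g\in Z(K)$. ∎

### 4.2. Proof of Theorem B

In (i), a point of $Z(K)$ defines a homotopy section lying over it. The converse follows from Lemma 3.2(i) and case (B) of Proposition 3.4.

For (ii) we use the following lemma, which is standard obstruction theory (cf. [Quick], [Harpaz-Schlank]).

**Lemma 4.2.1.** *Suppose that the $X_i$ are proper and that $Z\subseteq P$ is a complete intersection of dimension $d\ge2$. Let $G$ be a profinite group of cohomological dimension at most $d$. Then every continuous homomorphism $G\to\pi_1(P)$ is induced by a map $BG\to Z_{\mathrm{et}}$.*

*Proof.* By the Lefschetz theorem, $\pi_1(Z)=\pi_1(P)$. Apply the weak Lefschetz theorem to all finite étale covers of $P_{\bar k}$. Since $P$ is a $K(\pi,1)$, the universal cover of $Z_{\mathrm{et}}$ has no $\mathbb F_\ell$-cohomology in degrees $0<j<d$, for any $\ell$. By the Hurewicz theorem, $\pi_j(Z_{\mathrm{et}})=0$ for $1<j<d$.

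The obstructions to lifting $BG\to B\pi_1(Z)$ through the Postnikov tower therefore lie in the continuous cohomology groups $H^{j+1}(G,\pi_j(Z_{\mathrm{et}}))$ with $j\ge d$. These groups vanish, because $\hat{\mathbb Z}$ has a projective resolution of length $d$ in the category of profinite $G$-modules. ∎

Under the assumptions of (ii), $G_k$ has cohomological dimension $2$. Hence $G_K$ has cohomological dimension at most $2+\operatorname{trdeg}(K/k)\le d$ (cf. [Serre], II.4). Given $g\in P(K)$, apply Lemma 4.2.1 to the homomorphism $G_K\to\pi_1(P)$ defined by $g$, and then apply (e). This gives a homotopy section of $Z_K$ lying over $g$. ∎

### 4.3. Proofs of Corollaries A and B

In Corollary A we have $\pi_1(Z)=\pi_1(P_K)$ by the Lefschetz theorem. The statement thus follows from Theorem A.

For Corollary B, (d) gives a unique morphism $f:W\to P$ inducing the same homomorphism as $\gamma$. Put $K=k(W)$. By (e), the restriction of $\gamma$ to the generic point of $W$ gives a non-degenerate homotopy section of $Z_K$, which lies over $f$. By Theorem A, $f$ maps the generic point into $Z$. Hence $f$ factors through $Z$.

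Finally, we give the counterexample in dimension $3$. Let $k$ be a $p$-adic field or a totally imaginary number field. Let $P$ be a product of four proper hyperbolic curves, and $Z\subset P$ a smooth ample divisor. Let $W$ be a nonempty affine open subset of a complete intersection curve in $P$ which is not contained in $Z$.

The homomorphism $\pi_1(W)\to\pi_1(P)$ is surjective. Moreover $W_{\mathrm{et}}=B\pi_1(W)$, and $\pi_1(W)$ has cohomological dimension at most $3$. By Lemma 4.2.1, the homomorphism is induced by a map $W_{\mathrm{et}}\to Z_{\mathrm{et}}$. By (d), the only morphism $W\to P$ which induces it is the inclusion, and the inclusion does not factor through $Z$. ∎
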